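\documentclass[reqno]{amsart}
\usepackage[left=3.1cm, right=3.1cm, bottom=4cm]{geometry}
\usepackage{amssymb,bm,hyperref}

\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\G{\mathcal{G}}
\def\X{\mathcal{X}}
\renewcommand{\d}{\text{\rm d}}
\newcommand{\x}{{\bm x}}
\newcommand{\y}{{\bm y}}
\newcommand{\one}{{\bf 1}}
\newcommand{\RR}{{\bf R}^\ast_\Gamma}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Sharp extension beyond the endpoint]{Sharp extension inequalities for the moment curve \\ on finite fields beyond the endpoint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the optimal constant in the $L^r\to L^s$ extension inequality for the moment curve in $\F_q^d$. For every pair of exponents in the interior of the Mockenhaupt--Tao range, and every $q$ above an explicit threshold, we show that the maximizers are the modulated constants. No assumption on the characteristic is needed. For $s\geq s_0(d)$ and characteristic greater than $2^d$, we solve the problem for all $r>1$ and all $q$. Subfields then appear, and on the critical line $s=dr'$ the maximizers live on affine copies of the prime field. We also show that constants can fail to be maximizers over small fields, even when $r=\infty$.
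\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $\Gamma\subset\F_q^d$ be the moment curve over a field of characteristic $p>d$. Mockenhaupt--Tao \cite{MT} proved that the norm $\RR(r\to s)$ of its extension operator stays bounded as the field varies precisely in the range
\begin{equation}\label{range}
s\geq \max\{2d,dr'\}.
\end{equation}

The search for the exact values of such norms began with Gonz\'alez-Riquelme and Oliveira e Silva \cite{GO}, whose results include the sharp $L^2\to L^6$ inequality for the parabola when $p>3$. Further $L^2\to L^4$ results for quadratic surfaces appear in \cite{GI,Ro}. Biswas, Carneiro, Flock, Oliveira e Silva, Stovall and Tautges \cite{I} conjectured that the maximizers for $\RR(2\to 2d)$ are the functions of constant modulus. They proved this for $d\leq 20$, and for $q\geq \frac{d(d-1)}{2\log 6}+\frac{2d-1}{3}$. Together with Madrid, they later settled the conjecture for all $p>d$ in \cite{II}. As pointed out there, the inequality itself also follows from work of Pe\v{s}kir \cite{Pe} on Steinhaus sums.

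\smallskip

These results concern $L^2$ data and particular even exponents, and their proofs begin with an exact count of the solutions of a system of equations. For the moment curve, the count in \cite{I,II} requires both $s=2d$ and $p>d$. The present paper treats the rest of the range \eqref{range}, with real exponents, and also the case $p\leq d$.

\subsection{Setup}
Let $d\geq 2$, let $p$ be any prime, and let $q$ be a power of $p$. Put $e(y):=\exp(2\pi i\,{\rm Tr}(y)/p)$, where ${\rm Tr}:\F_q\to\F_p$ is the trace. We use $\gamma(t):=(t,t^2,\ldots,t^d)$ to identify functions on $\Gamma=\gamma(\F_q)$ with functions on $\F_q$, and we write $\sigma$ for the uniform probability measure on $\Gamma$. The extension of $f:\F_q\to\C$ is
\[
(f\sigma)^\vee(\x):=\frac1q\sum_{t\in\F_q}f(t)\,e(\x\cdot\gamma(t)),\qquad \x\in\F_q^d.
\]
With $\d\x$ the counting measure, $\RR(r\to s)$ is the least constant in
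\begin{equation}\label{ext}
\|(f\sigma)^\vee\|_{L^s(\F_q^d,\d\x)}\leq \RR(r\to s)\,\|f\|_{L^r(\Gamma,\d\sigma)}.
\end{equation}
A \emph{maximizer} is a non-zero $f$ for which equality holds. A \emph{modulated constant} is a function $t\mapsto c\,e(\x\cdot\gamma(t))$ with $c\in\C\setminus\{0\}$ and $\x\in\F_q^d$. Testing \eqref{ext} on such a function gives
\[
\RR(r\to s)^s\geq B_q(s):=\sum_{\x\in\F_q^d}\Big|\frac1q\sum_{t\in\F_q}e(\x\cdot\gamma(t))\Big|^s .
\]
We set $B_1(s):=1$. Finally, let
\[
D:=d-\lfloor d/p\rfloor
\]
be the number of integers $1\leq j\leq d$ not divisible by $p$. Thus $d/2\leq D\leq d$, and $D=d$ exactly when $p>d$.

\subsection{Main results}
In view of \cite{I,II}, it is natural to ask whether constants are maximizers throughout \eqref{range}. In the interior of this range the answer is affirmative for large fields, in every characteristic.

\begin{theorem}\label{Thm1}
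For each $d\geq2$ there is a constant $\kappa_0=\kappa_0(d)$ with the following property. Let $1<r\leq\infty$ and $D\max\{2,r'\}<s<\infty$, and set $\theta:=1-D\max\{2,r'\}/s$. Assume that
\[
{\rm (a)}\ \ q^{\theta}\geq (12d)^6\qquad\text{or}\qquad {\rm (b)}\ \ s\geq\kappa_0\max\{2,r'\}.
\]
Then $\RR(r\to s)^s=B_q(s)$, and the maximizers of \eqref{ext} are exactly the modulated constants.
\end{theorem}

\noindent{\sc Remarks}: If $p\leq d$, Theorem \ref{Thm1} applies to the pair $(r,s)=(2,2d)$ itself, with $\theta\geq 1/(2p)$. It therefore solves the problem of \cite{I,II} in the characteristics excluded there, once $q\geq(12d)^{12p}$. Together with \cite{II}, it also shows that, for each $d$, constants maximize the $L^2\to L^{2k}$ inequality for all but finitely many pairs $(q,k)$ with integer $k\geq d$. There are no exceptions with $q\geq(12d)^{6(d+1)}$.

\smallskip

Near the line $s=dr'$, constants compete with functions supported on subfields. For large $s$ we determine the outcome for every $r>1$, inside or outside \eqref{range}.

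\begin{theorem}\label{Thm2}
For each $d\geq 2$ there is a constant $s_0=s_0(d)$ with the following property. If $p>2^d$, $s_0\leq s<\infty$ and $1<r\leq\infty$, then
\begin{equation}\label{formula}
\RR(r\to s)^s=\max_{K}\ \Big(\frac{q}{|K|}\Big)^{d-s/r'}B_{|K|}(s),
\end{equation}
where $K$ runs over $\{0\}$ and the subfields of $\F_q$. The maximizers are exactly the products of a modulated constant and an indicator function $\one_{u+vK}$, where $u,v\in\F_q$, $v\neq0$, and $K$ attains the maximum. If $s=dr'$, the maximum is attained only by $K=\F_p$.
\end{theorem}

In particular, for these exponents on the critical line, the optimal constant depends on the field only through its characteristic. Formula \eqref{formula} is false if $d<p<2^d$; see \S\ref{sec_hyp}. For fixed exponents and large fields, our opening question now has a complete answer.

\begin{corollary}\label{Cor}
Fix $d\geq2$ and $1\leq r,s\leq\infty$ satisfying \eqref{range}. Constants maximize \eqref{ext} over all sufficiently large fields of characteristic $p>d$ if and only if $(r,s)$ does not belong to $\{s=dr',\ 1<r<2\}$.
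\end{corollary}

One may still hope that no lower bound on $q$ is needed when $r\geq 2$. We prove this for the parabola, apart from the field $\F_3$, and disprove it in general.

\begin{theorem}\label{Thm3}
{\rm (i)} Let $d=2$, let $q\geq5$ be odd, and let $r\geq2$ and $4<s<\infty$. Then
\[
\RR(r\to s)^s=1+(q-1)q^{1-s/2},
\]
and the maximizers are exactly the modulated constants.

{\rm (ii)} Let $q=p$ be a prime with $d+3\leq p<(7d+16)/6$. There is a non-empty open interval of exponents $s$, with $2d+2$ as an endpoint, on which constants do not maximize \eqref{ext} for any $1\leq r\leq\infty$.
\end{theorem}

For $s=6$ and $p>3$, the constant in (i) is the one found in \cite[Theorem 1.3]{GO}. Part (ii) applies to $(d,p)=(4,7)$ and, by the prime number theorem, in every sufficiently large dimension.

\smallskip

The argument has five steps.

\subsubsection*{Step 1. An endpoint estimate in every characteristic} We bound the $2D$-th moment by a theorem of Rado and Horn combined with B\'ezout's theorem. The constant need not be sharp.

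\subsubsection*{Step 2. Local uniqueness} Translation invariance makes constants critical points. Uniform convexity then shows that a maximizer whose extension has one nearly maximal value is a modulated constant.

\subsubsection*{Step 3. Large values} Weil's bound and a Stein--Tomas argument produce such a value. This gives Theorem \ref{Thm1}.

\subsubsection*{Step 4. Subgroups and subfields} For large $s$, a maximizer is supported in a coset of a small additive subgroup of $\F_q^d$. A count of monomials shows that its support lies in an affine copy of a subfield, where Step 2 applies. This gives Theorem \ref{Thm2}.

\subsubsection*{Step 5. Small fields} The parabola reduces to an inequality in one variable. The counterexamples come from fields over which the $L^{2d+2}$ norm of $(f\sigma)^\vee$ depends only on $|f|$.

\section{Proofs}

We abbreviate $\|f\|_r:=\|f\|_{L^r(\Gamma,\d\sigma)}$. We also use the unnormalized quantities
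\[
S_a(\x):=\sum_{t\in\F_q}a(t)\,e(\x\cdot\gamma(t)),\qquad |a|_r:=\Big(\sum_{t\in\F_q}|a(t)|^r\Big)^{1/r}.
\]
The symbols $\E$ and $\PP$ refer to the uniform probability measure on $\F_q^d$. Throughout,
\[
\Lambda:=2d^2\qquad\text{and}\qquad A:=\Lambda^D.
\]

\subsection{An endpoint estimate in every characteristic}
The Rado--Horn theorem \cite{Ho,Ra} states that a finite family of vectors splits into two linearly independent families if every subfamily of $m$ vectors has rank at least $m/2$.

\begin{lemma}\label{L_end}
For every $a:\F_q\to\C$ we have $\E|S_a|^{2D}\leq A\,|a|_2^{2D}$.
\end{lemma}

\begin{proof}
Let $J:=\{1\leq j\leq d: p\nmid j\}$. By orthogonality, $I:=\E|S_a|^{2D}$ is the sum of $\prod_{i=1}^Da(t_i)\overline{a(t_{D+i})}$ over the solutions of
\begin{equation}\label{system}
t_1^j+\ldots+t_D^j=t_{D+1}^j+\ldots+t_{2D}^j\qquad (j\in J).
\end{equation}
The equations with $p\mid j$ follow from these by taking $p$-th powers. We may thus assume that $a\geq0$ and $|a|_2=1$. If $p>d$, Newton's identities show that the two halves of a solution are permutations of each other, so that $I\leq d!\leq A$, as in \cite{MT}. If $p=d=2$, then $I=1$. In the remaining cases $d\geq3$ and $2\leq D\leq d-1$.

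Fix $i<i'$. The solutions with $t_i=t_{i'}$ contribute the mean of a product of $2D-2$ factors $S_a$ or $\overline{S_a}$ and one factor $S_{a^2}(c\x)$, where $c\in\{0,\pm2\}$. The last factor has modulus at most $1$, so this contribution is at most $I^{1-1/D}$.

Now consider a solution with distinct coordinates, and the vectors $(jt_i^{j-1})_{j\in J}\in\F_q^D$. By the Vandermonde determinant, any $m\leq d$ of them have rank at least $|J\cap[1,m]|\geq m/2$. Any $m>d$ of them therefore have rank $D\geq m/2$. By the Rado--Horn theorem, the $2D$ vectors split into two bases.

Fix one of the at most $4^D$ splittings of the indices, and consider the solutions for which it gives two bases. Given either group of $D$ variables, the other group is a non-singular solution of $D$ equations of degree at most $d$. By B\'ezout's theorem there are at most $d^D$ choices for it. By Cauchy--Schwarz, these solutions contribute at most $d^D$. Altogether,
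\[
I\leq (4d)^D+\binom{2D}{2}I^{1-1/D}.
\]
Hence $I^{1/D}\leq 4d+\binom{2D}2\leq 2d^2-d+3\leq\Lambda$.
\end{proof}

Let $\G$ be the multiplicative group of the functions $\chi(t)=e(\x\cdot\gamma(t))$, $\x\in\F_q^d$, endowed with counting measure. Set
\[
Ef(\chi):=\frac1q\sum_{t\in\F_q}f(t)\chi(t).
\]
The $s$-th power of the left-hand side of \eqref{ext} equals $q^d|\G|^{-1}\|Ef\|_s^s$, so \eqref{ext} has the same maximizers as $E:L^r\to\ell^s(\G)$.

Since $e(y^p)=e(y)$, each $\chi\in\G$ is represented by some $\x$ with $x_j=0$ whenever $p\mid j$. This has two consequences. First, $|\G|\leq q^D$, and so Lemma \ref{L_end} gives $\|Ef\|_{2D}^{2D}\leq A\|f\|_2^{2D}$. Riesz--Thorin interpolation with $\|Ef\|_\infty\leq\|f\|_1$ yields
\begin{equation}\label{critical}
\sum_{\chi\in\G}|Ef(\chi)|^{Dr'}\leq A\,\|f\|_r^{Dr'}\qquad(1<r\leq2).
\end{equation}
Second, Weil's bound \cite[Theorem 5.38]{LN} for polynomials of degree prime to $p$ applies, and gives
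\begin{equation}\label{weil}
|E1(\chi)|\leq (d-1)q^{-1/2}\qquad(\chi\neq1).
\end{equation}
For every $q$ we also have $|E1(\chi)|<1$ when $\chi\neq1$, because $\chi(0)=1$.

\subsection{Local uniqueness}

\begin{lemma}\label{L_loc}
Let $1<r\leq2<s<\infty$. Let $R$ be the norm of $E:L^r\to\ell^s(\G)$, and let $f$ be a maximizer. Set
\[
b:=\Big(\sum_{\chi\neq1}|E1(\chi)|^s\Big)^{1/s},\qquad M:=\frac{\|Ef\|_\infty}{\|f\|_r},\qquad \tau:=\big(2M^{-r'}-2\big)^{1/2}.
\]
If $s\,r'R^2(b+R\tau)^{s-2}\leq1$, then $f$ is a modulated constant.
\end{lemma}

\begin{proof}
After multiplying $f$ by a modulated constant, we may assume that $Ef(1)=\|Ef\|_\infty=1$. Then $f=1+g$, where $g$ has mean zero, and $\|f\|_r=1/M$. We first note that
\begin{equation}\label{convex}
\|1+g\|_r^2\geq1+(r-1)\|g\|_r^2 .
\end{equation}
This is a special case of an inequality of Ricard--Xu \cite{RX}. It follows from the Ball--Carlen--Lieb inequality \cite{BCL},
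\[
\|u+v\|_r^2+\|u-v\|_r^2\geq2\|u\|_r^2+2(r-1)\|v\|_r^2 .
\]
Indeed, $\Delta(g):=\|1+g\|_r^2-1$ is non-negative on functions of mean zero. Taking $u=1+g/2$ and $v=g/2$ gives $\Delta(g)\geq2\Delta(g/2)+\frac{r-1}2\|g\|_r^2$, and iteration gives \eqref{convex}.

Raising \eqref{convex} to the power $r'/2\geq1$ shows that $M^{-r'}\geq 1+\frac r2\|g\|_r^2$, and so $\|g\|_r\leq\tau$. Raising it to the power $s/2$, and using $R\geq\|E1\|_s\geq1$, we get
\begin{equation}\label{lower}
\|Ef\|_s^s=R^s\|f\|_r^s\geq\|E1\|_s^s+\tfrac s2(r-1)\|g\|_r^2 .
\end{equation}

For $u\in\F_q$, the map $\chi\mapsto\chi_u:=\chi(\cdot+u)/\chi(u)$ permutes $\G$, and $E1(\chi)=\chi(u)E1(\chi_u)$. Hence $\sum_\chi|E1(\chi)|^{s-2}\overline{E1(\chi)}\chi(u)$ does not depend on $u$. As $g$ has mean zero, it follows that
\[
\sum_{\chi\in\G}|E1(\chi)|^{s-2}\,\overline{E1(\chi)}\,Eg(\chi)=0.
\]
For $z,w\in\C$, Taylor's theorem gives
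\[
|z+w|^s\leq|z|^s+s|z|^{s-2}\,{\rm Re}(\bar zw)+\tfrac{s(s-1)}2(|z|+|w|)^{s-2}|w|^2 .
\]
Apply this with $z=E1(\chi)$ and $w=Eg(\chi)$, and sum over $\chi$. The linear terms cancel. The last term vanishes at $\chi=1$, because $Eg(1)=0$. By H\"older's inequality and $\|Eg\|_s\leq R\|g\|_r$,
\[
\|Ef\|_s^s\leq\|E1\|_s^s+\tfrac{s(s-1)}2(b+R\tau)^{s-2}R^2\|g\|_r^2\leq\|E1\|_s^s+\frac{s}{2r'}\|g\|_r^2 .
\]
Since $1/r'<r-1$, comparison with \eqref{lower} forces $g=0$.
\end{proof}

\subsection{Large values}
Here we prove Theorem \ref{Thm1}. The case $r>2$ follows from the case $r=2$, since $\|f\|_2\leq\|f\|_r$ with equality for modulated constants. So let $1<r\leq 2$ and put $\kappa:=s/r'>D$, so that $\theta=1-D/\kappa$. Maximizers exist by compactness. Let $f$ be one, with $\|f\|_r=1$. We must show that $f$ is a modulated constant. We keep the notation of Lemma \ref{L_loc}, and recall that $\|Ef\|_s=R\geq1$.

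If $D=1$, that is, if $p=d=2$, then $\G$ is the dual group of $\F_q$. The Hausdorff--Young inequality gives $1\leq \|Ef\|_s^s\leq M^{s-r'}$. Hence $M=1$, and the claim follows from the case of equality in H\"older's inequality. From now on, $D\geq2$.

Let $0<\beta<1$ be an upper bound for $|E1|$ on $\G\setminus\{1\}$, and put $w:=\beta^\theta$. By \eqref{critical}, $R^s\leq A$ and $b^s\leq A\beta^{s-Dr'}=Aw^s$. By Lemma \ref{L_loc}, it is therefore enough to prove that
\begin{equation}\label{goal}
s\,r'A\,(w+\tau)^{s-2}\leq1 .
\end{equation}

\subsubsection{Case {\rm (a)}}
By \eqref{weil} we may take $\beta=dq^{-1/2}$. Then $w\leq d(12d)^{-3}=1/(864\Lambda)$. The Gram matrix of any set $\Omega\subset\G$ in $L^2(\sigma)$ has norm at most $1+\beta|\Omega|$. Thus $E:L^2\to\ell^2(\Omega)$ has norm at most $(1+\beta|\Omega|)^{1/2}$, and interpolation gives
\[
\Sigma:=\sum_{\chi\in\Omega}|Ef(\chi)|^{r'}\leq1+\beta|\Omega|.
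\]
Choose $\Omega:=\{|Ef|^{r'}>\beta/w\}$. Then $\beta|\Omega|\leq w\Sigma$, and so $\Sigma\leq(1-w)^{-1}$. Outside $\Omega$ we use \eqref{critical} and the identity $(\beta/w)^{\kappa-D}=w^D$. This gives
\[
1\leq\|Ef\|_s^s\leq\frac{M^{s-r'}}{1-w}+Aw^D .
\]
Since $M\leq1$ and $s\geq2r'$, we obtain $M^{r'}\geq1-\eta$, where $\eta:=w+(\Lambda w)^D$. As $\Lambda\leq8D^2$ and $D\geq 2$,
\[
\Lambda\eta\leq\frac1{864}+\frac{8D^2}{864^D}\leq\frac1{864}+\frac{32}{864^2}<\frac1{800}.
\]
Consequently $\tau^2\leq2\eta/(1-\eta)\leq2/(799\Lambda)$, and $w+\tau\leq1/(16\sqrt\Lambda)$. Using $r'\leq s/D$ and $s>2D\geq4$, we see that the left-hand side of \eqref{goal} is at most
\[
\frac{s^2}{D}\,\Lambda^{D+1-s/2}\,16^{2-s}\leq8Ds^2\,16^{2-s}\leq4s^3\,16^{2-s}\leq1 .
\]

\subsubsection{Case {\rm (b)}}
We take $\kappa_0\geq2d$, so that $\theta\geq1/2$. By case (a), only the finitely many fields with $q<(12d)^{12}$ remain. For these we may choose a common $\beta=\beta(d)<1$, and then $w\leq\beta^{1/2}$. By \eqref{critical}, $1\leq AM^{s-Dr'}$, whence $\tau^2\leq2(A^{1/(\kappa-D)}-1)$. For large $\kappa$, the sum $w+\tau$ is therefore at most a constant $c(d)<1$. Since $s\geq2\kappa$ and $r'\leq s$, inequality \eqref{goal} holds once $\kappa\geq\kappa_0(d)$. Theorem \ref{Thm1} is proved.

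\subsection{Subgroups and subfields}
In this subsection $p>d$, so that $D=d$. Put $\kappa:=s/r'$ and
\[
Q:=\max_{a\neq0}\frac{\E|S_a|^s}{|a|_r^s}=q^{\kappa-d}\,\RR(r\to s)^s .
\]
The distribution of $|S_a|$ is unchanged by modulations of $a$. It is also unchanged by the substitutions $t\mapsto u+vt$ with $v\neq0$, since these act on $\gamma$ by invertible affine maps. If $a$ is supported in a subfield $K$, transitivity of the trace shows that $S_a$ has the same distribution whether it is computed over $K$ or over $\F_q$. Testing on $a=\one_K$, we find that
\begin{equation}\label{test}
Q\geq|K|^{\kappa-d}B_{|K|}(s)
\end{equation}
for every $K$ in Theorem \ref{Thm2}. In particular,
\[
Q\geq Q_0:=\max\{1,q^{\kappa-d}\}.
\]
A quadratic Gauss sum on the one hand, and Lemma \ref{L_end} with Weil's bound on the other, give
\begin{equation}\label{Bq}
q^{-s/2}\leq B_q(s)-1\leq A\big((d-1)q^{-1/2}\big)^{s-2d}\qquad(s\geq2d).
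\end{equation}

\begin{proof}[Proof of Corollary \ref{Cor}]
The case $s=\infty$ is trivial. The case $s=2d$, $r\geq2$ follows from \cite[Theorem 2]{II}, which states that the functions of constant modulus maximize $\RR(2\to2d)$ when $p>d$. Theorem \ref{Thm1} covers $\max\{2d,dr'\}<s<\infty$. Finally, let $s=dr'$ with $1<r<2$, and fix $p>d$. Then $\RR(r\to s)^s\geq B_p(s)>1$ for all $q=p^n$ by \eqref{test}, whereas $B_q(s)\to1$ as $n\to\infty$ by \eqref{Bq}.
\end{proof}

\subsubsection{Recognizing subfields}

\begin{lemma}\label{L_alg}
Let $p>2^d$. Let $T\subset\F_q$ have at least two elements, and suppose that $\gamma(T)$ lies in a coset of an additive subgroup $H\subset\F_q^d$. If
\[
|T|^d>\frac{2^d}{2^d+1}\,|H|,
\]
then $T\subset u+vK$ for some $u,v\in\F_q$ and some subfield $K$ with $|K|^d=|H|$.
\end{lemma}

\begin{proof}
After a translation of $T$, which replaces $H$ by a subgroup of the same size, we have $0\in T$ and $\gamma(T)\subset H$. Write $|H|=p^h$. Let $\mathcal W$ be the $\F_q$-span of the functions $t\mapsto t^{jp^i}$ on $T$, where $1\leq j\leq d$ and $i\geq0$. Each of these is the composition of $\gamma$ with an additive map $H\to\F_q$. Such maps form an $\F_q$-vector space of dimension $h$, and so $\dim\mathcal W\leq h$.

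Choose integers $\ell\geq1$ and $1\leq m<p$ with $mp^{\ell-1}<|T|\leq(m+1)p^{\ell-1}$. The exponents $jp^i$ are distinct, and monomials of degree less than $|T|$ are linearly independent on $T$. Hence
\[
h\geq(\ell-1)d+\min\{m,d\}.
\]
If $m<d$, then $|T|^d/|H|\leq(m+1)^dp^{-m}\leq(2^d/p)^m\leq2^d/(2^d+1)$, which is excluded. Thus $h\geq\ell d$. As $|T|\leq p^\ell$, the hypothesis now forces
\[
h=\ell d\qquad\text{and}\qquad|T|>\frac{2^d}{2^d+1}\,p^\ell\geq2d\,p^{\ell-1}.
\]

It follows that the monomials $t^{jp^i}$ with $1\leq j\leq d$ and $0\leq i<\ell$ form a basis of $\mathcal W$. So for each $1\leq j\leq d$ there is a linear combination $F_j\in\F_q[Y_0,\ldots,Y_{\ell-1}]$ of the pure powers $Y_i^{k}$, $1\leq k\leq d$, such that
\[
t^{jp^\ell}=F_j\big(t,t^p,\ldots,t^{p^{\ell-1}}\big)\qquad(t\in T).
\]
For $j<d$, substitute $Y_i=t^{p^i}$ in $F_jF_1-F_{j+1}$. The result has degree at most $2dp^{\ell-1}<|T|$ and vanishes on $T$, so it is the zero polynomial. Since $2d<p$, the substitution sends distinct monomials of $F_jF_1-F_{j+1}$ to distinct powers of $t$. Hence $F_{j+1}=F_jF_1$.

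In particular, $F_1^d$ has degree at most $d$, so $F_1$ is a linear form. Also, $F_1^2$ has no mixed terms, so $F_1=cY_i$ for some $c$ and $i$. Thus $t^{p^\ell}=ct^{p^i}$ on $T$. Fixing $v\in T\setminus\{0\}$, we conclude that $T\subset vK$, where $K$ is the subfield $\{y\in\F_q:y^{p^{\ell-i}}=y\}$. Finally, $p^{\ell-1}<|T|\leq|K|\leq p^{\ell-i}$ gives $|K|=p^\ell$.
\end{proof}

We now begin the proof of Theorem \ref{Thm2}, so let $p>2^d$. We take $s_0\geq2\kappa_0$. Then Theorem \ref{Thm1}(b) and \eqref{test} settle the case $\kappa\geq\kappa_0$, and we may assume that $0<\kappa<\kappa_0$. In particular $r=1+O(1/s)$. Below, $s$ is large, implied constants depend only on $d$, and $o(1)$ tends to $0$ as $s\to\infty$, uniformly in everything but $d$. Fix a maximizer $a$ with $|a|_r=1$, and set
\[
\mu:=|a|^r,\qquad\delta:=\frac{\log\log s}{s}.
\]
We regard $\mu$ as a probability measure on $\F_q$, and write $\|\cdot\|$ for the norm of $L^s(\PP)$.

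The passage from a maximizer to a subgroup has a precedent in Fournier's work \cite{Fo} on the Young and Hausdorff--Young inequalities. We use level sets in the manner of Hal\'asz \cite{Ha}, together with Freiman's argument \cite{Fr} for sets of doubling less than $3/2$.

\subsubsection{Localization}
For a unimodular function $\phi$ on $\F_q$, define $[\phi]\geq0$ by
\[
[\phi]^2:=1-\Big|\sum_t\mu(t)\phi(t)\Big|^2=\frac12\sum_{t,u}\mu(t)\mu(u)|\phi(t)-\phi(u)|^2 .
\]
The second expression shows that $[\phi_1\overline{\phi_2}]\leq[\phi_1]+[\phi_2]$. Hence the symmetric sets
\[
\Omega(\lambda):=\big\{\x\in\F_q^d:\ 1-|S_\mu(\x)|^2\leq\lambda^2\big\}
\]
contain $0$ and satisfy $\Omega(\lambda)+\Omega(\lambda)\subset\Omega(2\lambda)$.

Write $a=\mu^{1/r}\omega$ with $|\omega|=1$. For $0\leq{\rm Re}\,z\leq1$ let $a_z:=\mu^{1-z/2}\omega$, taken to be zero where $\mu$ vanishes. Then $a_{2/r'}=a$ and $|a_{iy}|_1=|a_{1+iy}|_2=1$ for real $y$. Hirschman's form of the three lines lemma \cite{Hi} provides probability measures $\nu_0,\nu_1$ on $\mathbb R$ such that
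\[
\log|F(2/r')|\leq\Big(1-\frac2{r'}\Big)\int\log|F(iy)|\,\d\nu_0(y)+\frac2{r'}\int\log|F(1+iy)|\,\d\nu_1(y)
\]
for every $F$ that is bounded and holomorphic on the closed strip. Taking $F(z)=S_{a_z}(\x)$ and using Jensen's inequality, we obtain the pointwise bound
\[
|S_a|^s\leq U^{(s-2\kappa)/2}\,W,\qquad U:=\int|S_{a_{iy}}|^2\,\d\nu_0(y),\quad W:=\int|S_{a_{1+iy}}|^{2\kappa}\,\d\nu_1(y).
\]
Lemma \ref{L_end} gives $\E W\leq AQ_0\leq AQ$. Here we use H\"older's inequality if $\kappa\leq d$, and $|S_{a_{1+iy}}|^2\leq q$ if $\kappa>d$. Since $s\delta\to\infty$, the set $\X:=\{U\geq1-\delta\}$ satisfies
\begin{equation}\label{mass}
\E\big(|S_a|^s\one_\X\big)\geq(1-o(1))\,Q .
\end{equation}

Fix $\x_0\in\X$. For $\x\in\X$, the functions $\phi_{\x,y}:=\mu^{-iy/2}\,\omega\, e(\x\cdot\gamma)$ are unimodular on the support of $\mu$, and $\int[\phi_{\x,y}]^2\,\d\nu_0(y)\leq\delta$. Integrating the inequality $[e((\x-\x_0)\cdot\gamma)]\leq[\phi_{\x,y}]+[\phi_{\x_0,y}]$ against $\nu_0$, we get
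\begin{equation}\label{contain}
\X\subset\x_0+\Omega(2\sqrt\delta).
\end{equation}

\subsubsection{Finding a subgroup}
Choose $N>0$ so that both $T_1:=\{\mu\geq1/N\}$ and $T_2:=\{\mu\leq1/N\}$ have $\mu$-measure at least $1/2$. We claim that
\begin{equation}\label{sizes}
N^{-d}\lesssim\PP\big(\Omega(2\sqrt\delta)\big)\leq\PP\big(\Omega(1/2)\big)\lesssim N^{-d}.
\end{equation}
On $\Omega(1/2)$ we have $|S_{\mu\one_{T_2}}|\geq\frac{\sqrt3}2-\frac12$. Since $|\mu\one_{T_2}|_2^2\leq1/N$, the upper bound follows from Lemma \ref{L_end}.

For the lower bound, put $m:=\mu(T_1)$ and $\rho:=\PP(\X)|T_1|^\kappa/Q$. As $|T_1|\leq N$ and $|T_1|^{\kappa-d}\leq Q_0$, we have $\rho\leq\PP(\X)N^d$. Split $a$ into its parts on and off $T_1$. The first has $|S_{a\one_{T_1}}|\leq|T_1|^{1/r'}m^{1/r}$ everywhere, and the second is controlled by the definition of $Q$. Thus \eqref{mass} and Minkowski's inequality give
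\[
1-O(1/s)\leq\rho^{1/s}m^{1/r}+(1-m)^{1/r}.
\]
By Young's inequality,
\begin{equation}\label{young}
y^{1/r}\leq y+\kappa/s\qquad(y\geq0).
\end{equation}
Since $m\geq1/2$, it follows that $\rho^{1/s}\geq1-O(1/s)$, that is, $\rho\gtrsim1$. Together with \eqref{contain}, this proves \eqref{sizes}.

By \eqref{sizes} and the pigeonhole principle, there is $\lambda=2^j\sqrt\delta$ with $1\leq j\lesssim1$ such that $|\Omega(2\lambda)|<\frac32|\Omega(\lambda)|$. Write $\Omega:=\Omega(\lambda)$ and $V:=\Omega-\Omega$. Two translates of $\Omega$ by elements of $\Omega$ both lie in $\Omega(2\lambda)$, and so they share more than $|\Omega|/2$ points. Hence $\y+\Omega$ covers more than half of $\Omega$ for every $\y\in V$. For $\y,\y'\in V$, the sets $\y+\Omega$ and $\y'+\Omega$ must then meet, so that $\y-\y'\in V$. Therefore $V$ is a subgroup, and
\[
\X\subset\x_0+V,\qquad V\subset\Omega(2\lambda).
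\]

Let $H:=\{{\bm\xi}: e(\y\cdot{\bm\xi})=1\text{ for all }\y\in V\}$, so that $\PP(V)=1/|H|$. Averaging $|S_\mu|^2$ over $V$ gives
\[
\sum_{C\in\F_q^d/H}\mu\big(\gamma^{-1}(C)\big)^2\geq1-4\lambda^2 .
\]
So there is a coset $C$ for which $T:=\gamma^{-1}(C)$ satisfies $\mu(T)\geq1-O(\delta)$.

\subsubsection{The maximizer vanishes outside $T$}
Write $a=a'+a''$ with $a':=a\one_T$, and let $y:=|a''|_r/|a'|_r$. Then $y^r=O(\delta)$, and so $y=O(\delta)$ by \eqref{young}. We show that $y=0$.

Fix $t_0\in T$. The average of $e(-\y\cdot\gamma(t_0))\,S_{a'-a''}(\x+\y)$ over $\y\in V$ equals $S_{a'}(\x)$. Hence $\|S_{a'-a''}\|\geq\|S_{a'}\|$. Hanner's inequality \cite{Han} states that, for $s\geq2$,
\[
\|F+G\|^s+\|F-G\|^s\leq\big(\|F\|+\|G\|\big)^s+\big|\|F\|-\|G\|\big|^s .
\]
It gives $Q\leq\Psi(\|S_{a'}\|,\|S_{a''}\|)$, where $\Psi(u,v):=(u+v)^s+|u-v|^s-u^s$. The function $\Psi$ is non-decreasing in each of $u,v\geq0$, because $(u+v)^{s-1}\geq u^{s-1}+v^{s-1}$. By the definition of $Q$ we obtain $1\leq\Psi(|a'|_r,|a''|_r)$, that is,
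\begin{equation}\label{twopoint}
(1+y^r)^{s/r}\leq(1+y)^s+(1-y)^s-1 .
\end{equation}

Suppose that $0<y\leq s^{-2}$. Then \eqref{twopoint} gives $sy^r\lesssim s^2y^2$, so that $y^{2-r}\gtrsim1/s$. But $y^{2-r}\leq s^{-3/2}$ once $r\leq5/4$, which is a contradiction for large $s$.

Suppose instead that $y>s^{-2}$. Then $y^r\geq y-O(s^{-1}y\log s)$. As $s/r=s-\kappa$, the left-hand side of \eqref{twopoint} is at least
\[
(1+y)^s\exp(-O(y\log s))\geq(1+y)^s-O\big(\exp(sy)\,y\log s\big).
\]
Hence
\[
sy\exp(-sy)\leq1-(1-y)^s\lesssim\exp(sy)\,y\log s.
\]
Since $sy=O(\log\log s)$, this says that $s\leq(\log s)^{O(1)}$, which is again false for large $s$. Thus $a$ is supported in $T$.

\subsubsection{Conclusion of the proof of Theorem \ref{Thm2}}
If $|T|=1$, then $a$ has the required form with $K=\{0\}$. Assume that $|T|\geq2$. The function $|S_a|$ is now constant on $\x_0+V$, and so \eqref{mass} gives
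\[
(1-o(1))\,Q\leq\frac{\max|S_a|^s}{|H|}\leq\frac{|T|^\kappa}{|H|}\leq Q_0\,\frac{|T|^d}{|H|}.
\]
Hence $|T|^d\geq(1-o(1))|H|$, and Lemma \ref{L_alg} applies. After an affine substitution, $a$ is supported in a subfield $K$ with $|K|^d=|H|$, and
\begin{equation}\label{chain}
(1-o(1))\,Q\leq|K|^{-d}\max|S_a|^s\leq|K|^{\kappa-d}\leq Q .
\end{equation}

Every function on $K$ is a competitor over $\F_q$, so $a$ is also a maximizer for the problem over $K$. We apply Lemma \ref{L_loc} to that problem. By \eqref{chain},
\[
R^s\leq|K|^{d-\kappa}Q\leq1+o(1),\qquad M^s=|K|^{-\kappa}\max|S_a|^s\geq1-o(1).
\]
Since $Q\geq1$, \eqref{chain} also forces $\kappa\geq1$, that is, $r'\leq s$. It follows that $\tau=o(1)$. Next,
\begin{equation}\label{34}
(d-1)p^{-1/2}\leq(d-1)2^{-d/2}\leq3/4,
\end{equation}
so that $b^s\leq A(3/4)^{s-2d}$ by \eqref{critical} and \eqref{weil}. For large $s$ we thus have $b+R\tau\leq4/5$, and the hypothesis of Lemma \ref{L_loc} holds. Hence $a$ is a modulated constant on $K$. As the trace $\F_q\to K$ is onto, $a$ is the product of $\one_K$ and a modulated constant on $\F_q$. Together with \eqref{test}, this proves \eqref{formula} and the description of the maximizers.

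Finally, let $\kappa=d$. By \eqref{Bq}, $B_p(s)-1\geq p^{-s/2}>0=B_1(s)-1$. If $|K|\geq p^2$, then $(d-1)|K|^{-1/2}$ is at most $d/p$, and by \eqref{34} it is also at most $\frac34p^{-1/2}$. For large $s$, \eqref{Bq} then gives
\[
B_{|K|}(s)-1\leq A\,(d/p)^{2d}\big(\tfrac34p^{-1/2}\big)^{s-4d}=A\,d^{2d}\big(\tfrac34\big)^{s-4d}p^{-s/2}<p^{-s/2}.
\]
So only $K=\F_p$ attains the maximum. Theorem \ref{Thm2} is proved.

\subsection{Small fields}

\subsubsection{The parabola}
We prove Theorem \ref{Thm3}(i). As before, it suffices to take $r=2$. Let $\|f\|_2=1$, $\alpha:=s/2>2$ and $m:=q-1$. Fix $x_2\in\F_q$. By Plancherel's identity, the numbers $y_j:=|(f\sigma)^\vee(j,x_2)|^2$, $j\in\F_q$, have sum $1$. Define $z=z(x_2)\in[0,1]$ by $\sum_jy_j^2=(1+mz^2)/q$. The bound $\RR(2\to4)^4=2-1/q$, which is the case $d=2$ of \cite[Theorem 2]{I}, becomes
\begin{equation}\label{zsum}
\sum_{x_2\in\F_q}z(x_2)^2\leq1 .
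\end{equation}

We use a familiar comparison of probability vectors with equal sums of squares; cf.\ \cite{HT}. Let $u:=(1+mz)/q$ and $v:=(1-z)/q$. The vector $(u,v,\ldots,v)$ has the same sum and the same sum of squares as $(y_j)$, and $\max_j y_j\leq u$ by Cauchy--Schwarz. If $z>0$, consider the quadratic polynomial that interpolates $y^\alpha$ at the nodes $v,v,u$. It lies above $y^\alpha$ on $[0,u]$, since $y^\alpha$ has positive third derivative. Summing its values gives
\[
\sum_jy_j^\alpha\leq u^\alpha+mv^\alpha=:q^{1-\alpha}+\varphi(z),
\]
and this is trivially true for $z=0$. We have $\varphi(0)=\varphi'(0)=0$, and so
\[
\frac{\varphi(z)}{z^2}=\int_0^1(1-t)\varphi''(tz)\,\d t,\qquad\varphi''(z)=\frac{\alpha(\alpha-1)m}{q^{\alpha}}\Big(m(1+mz)^{\alpha-2}+(1-z)^{\alpha-2}\Big).
\]

We claim that $\varphi(z)/z^2$ is strictly increasing on $(0,1]$. If $\alpha\geq3$, this holds because $\varphi''$ is strictly increasing. If $2<\alpha<3$, then $\varphi''$ is concave, and hence so is $\varphi(z)/z^2$. It then suffices to check the derivative at $z=1$, which for $q\geq5$ equals
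\[
\varphi'(1)-2\varphi(1)=\frac{(\alpha-2)m-2(1-q^{2-\alpha})}{q}\geq\frac{(\alpha-2)(q-1-2\log q)}{q}>0 .
\]
Thus $\varphi(z)\leq z^2\varphi(1)$, strictly for $0<z<1$. Summing over $x_2$ and using \eqref{zsum},
\[
\sum_{\x\in\F_q^2}|(f\sigma)^\vee(\x)|^s\leq q^{2-\alpha}+\varphi(1)=1+(q-1)q^{1-s/2}.
\]
By the modulus of the quadratic Gauss sums, the right-hand side is $B_q(s)$. Equality forces $z(x_2)=1$ for some $x_2$. Then $|(f\sigma)^\vee|$ takes the value $1=\|f\|_2$, and so $f$ is a modulated constant.

\subsubsection{The counterexamples}
We prove Theorem \ref{Thm3}(ii). Let $k:=d+1$. We first show that
\begin{equation}\label{pte}
\gamma(t_1)+\ldots+\gamma(t_k)=\gamma(u_1)+\ldots+\gamma(u_k)
\end{equation}
holds only when $(u_i)$ is a permutation of $(t_i)$. This is a statement about the Lee distance of a Reed--Solomon code, of the kind studied by Roth--Siegel \cite{RS}.

Let $\nu(t):=|\{i:t_i=t\}|-|\{i:u_i=t\}|$, and suppose that $\nu\not\equiv0$. Then $\sum_t\nu(t)=0$ and $\sum_t|\nu(t)|\leq2d+2$. Moreover, $\sum_t\nu(t)t^j=0$ in $\F_p$ for $0\leq j\leq d$. Hence $\nu$ modulo $p$ is given by a polynomial of degree at most $m:=p-2-d$.

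If this polynomial is not constant, it takes each value at most $m$ times. Then $|\nu|\leq j$ at no more than $(2j+1)m$ points, and
\[
\sum_t|\nu(t)|\geq\sum_{j=0}^2\big(p-(2j+1)m\big)=9d+18-6p>2d+2 .
\]
If it is constant, note that $\nu$ takes a positive and a negative value, and that these are congruent modulo $p$. Then $\sum_t|\nu(t)|\geq2p$ if the constant is zero, and $\sum_t|\nu(t)|\geq p+(p-2)$ otherwise. Both bounds exceed $2d+2$. This contradiction proves the claim about \eqref{pte}.

For $|z|=1$, let $f_z(0):=z$ and $f_z(t):=1$ for $t\neq0$, so that $\|f_z\|_r=1$ for every $r$. Put
\[
W_\x:=\sum_{t\neq0}e(\x\cdot\gamma(t)),\qquad L_\x(z):=(z+W_\x)(z^{-1}+\overline{W_\x}),
\]
and
\[
\Phi(z,s):=\sum_{\x}|S_{f_z}(\x)|^s=\sum_\x L_\x(z)^{s/2}.
\]
By the claim, $\Phi(z,2k)$ does not depend on $z$. We show that
\[
2\,\partial_s\Phi(z,2k)=\sum_\x L_\x(z)^k\log L_\x(z)
\]
does depend on $z$. Let $Z$ be the finite set consisting of $0$ and the complex zeros of all the $L_\x$. It contains $z_0:=1-p$, because $W_{\bm 0}=p-1$. Suppose that the last sum is constant on an arc of the unit circle that avoids $Z$. Continue it analytically along a loop in $\C\setminus Z$ with winding number one about $z_0$ and zero about the other points of $Z$. The sum changes by $2\pi i\sum_\x n_\x L_\x^k$, where $n_\x\geq0$ is the order of $L_\x$ at $z_0$, and this change must vanish identically. That is impossible, since $n_{\bm 0}\geq1$ and every $L_\x$ is positive on the arc.

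Hence, for some $z$, the function $s\mapsto\Phi(z,s)-\Phi(1,s)$ has a simple zero at $s=2k$. It is therefore positive on an open interval with endpoint $2k$, and there $f_z$ does strictly better than the constants. Theorem \ref{Thm3} is proved.

\section{Concluding remarks}

\subsection{On the hypotheses}\label{sec_hyp}
Condition (a) of Theorem \ref{Thm1} has the correct form, up to the constant and the power of $d$. To see this, let $p>d$, $r=3/2$, $s>3d$ and $q\geq d^6$. Weil's bound gives $B_q(s)^{1/s}\leq1+dq^{d/s-1/2}\leq2$. If $a$ is the indicator function of $d$ points, then $\E|S_a|^{2d}\geq(d!)^2\geq(d/3)^{2d}$, and hence
\[
\RR(3/2\to s)\geq\tfrac13\big(d/q^\theta\big)^{1/3}.
\]
So constants are not maximizers when $q^\theta<d/216$.

\smallskip

Turning to Theorem \ref{Thm2}, let $p>d$, $s=dr'$ and $a=\one_{\{0,1\}}$. This test function gives
\[
\RR(r\to s)^s\geq\frac{2^d}{p}\sum_{j=0}^{p-1}|\cos(\pi j/p)|^s\geq\frac{2^d}{p}.
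\]
For a fixed field, the right-hand side of \eqref{formula} tends to $1$ as $s\to\infty$ along the critical line. So the formula fails when $d<p<2^d$. If instead $s=2\ell$ with $\ell=4^{d-1}$, the middle expression is at least $2^d\binom{2\ell}{\ell}4^{-\ell}>1$, whereas the right-hand side of \eqref{formula} tends to $1$ as $p\to\infty$. Hence $s_0(d)>2^{2d-1}$.

\subsection{Remaining cases}
Three questions with $p>d$ are left open.
\begin{itemize}
\item[(i)] The threshold in Theorem \ref{Thm1} tends to infinity as $s\downarrow2d$. For $r=2$ and $d\geq3$, we do not know whether one threshold $q_0(d)$ serves for all real $s>2d$.
\item[(ii)] The counterexamples in Theorem \ref{Thm3}(ii) occur at exponents that are not even integers. Constants may well maximize $\RR(2\to2k)$ for every $q$ and every integer $k\geq d$. For each $d\geq3$, our results leave at most finitely many cases undecided.
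\item[(iii)] We have not determined the optimal constant on the line $s=dr'$ for $2d<s<s_0(d)$. The two-point example above shows that sets other than subfields must be taken into account there.
\end{itemize}

\end{document}
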